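# The empirical pair-copula in every tree of a simplified vine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonparametric estimation of the pair-copulas of a simplified vine. Hobæk Haff and Segers (2015) estimated the conditional distribution functions recursively by local ranks. They conjectured that the resulting empirical pair-copula behaves, in every tree, like the empirical copula of the unobserved conditional probability transforms. A statement of this kind has been proved only for one conditioning variable and a different estimator. We prove the conjecture for the original estimator, in all trees and uniformly on the unit square, when the pair-copula densities are smooth, bounded and bounded away from zero. We then show that for Gaussian and Clayton pair-copulas this conclusion can fail for every bandwidth of order $n^{-\alpha}$, $0<\alpha<1$. Finally, we restore it by forming the smoothing windows on the arcsine scale and breaking ties. The modified estimator covers vines built from Gaussian, Student, Clayton, Gumbel and Frank copulas, and its distance from the oracle is of order $n^{-2/3}$ up to logarithms.

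## 1. Introduction

Vine copulas describe the dependence in a random vector $\mathbf X=(X_1,\dots,X_d)$ through a collection of bivariate copulas (Bedford and Cooke, 2002; Aas et al., 2009). For $a\notin D\subset\{1,\dots,d\}$ let
$$U_{a|D}=F_{a|D}(X_a\mid \mathbf X_D)$$
be the conditional distribution function of $X_a$ given $\mathbf X_D$, evaluated at the data. The edges of a vine carry labels $e=(a,b\,|\,D)$, with $|D|=\ell$ in tree $\ell+1$. The vine is *simplified* if for each edge the pair $(U_{a|D},U_{b|D})$ is independent of $\mathbf X_D$. The distribution function $C_e$ of this pair is the pair-copula of the edge.

Beyond the first tree, $U_{a|D}$ has to be estimated. A parametric estimate (Hobæk Haff, 2013) passes any misspecification on to all later trees. Hobæk Haff and Segers (2015) therefore proposed a recursion based on local ranks, which leads to the *empirical pair-copula*. Although local ranks converge at a nonparametric rate, they conjectured that the empirical pair-copula has the same $\sqrt n$-expansion as the empirical copula of the true $(U_{a|D},U_{b|D})$, whatever the size of $D$; see equation (16) of arXiv:1201.5133. The conjecture was made under unspecified smoothness and bandwidth conditions. It was supported by simulations from Gaussian, Student and Gumbel vines with bandwidth $0.5\,n^{-1/3}$.

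We show that the conjecture is true for smooth densities that are bounded and bounded away from zero, with that bandwidth among others. It is false for some of the most common models, including a trivariate normal distribution. The failure comes from the observations whose conditioning variable is extreme, and a simple change of the windows removes it.

Our starting point is the cancellation used by Neumeyer, Omelka and Hudecová (2019) for residuals of nonparametric time series, and earlier by Gijbels, Omelka and Veraverbeke (2015) for independent data. An error in one margin enters the joint distribution function as a partial derivative of the copula times a function of that margin alone, and passing to ranks removes such terms. The result closest to ours is due to Portier and Segers (2018), who proved oracle equivalence for a single conditioning variable, on compact subsets of $(0,1)^2$. They use a doubly smoothed local linear estimator, require conditional distribution functions with bounded derivatives, and assume $nh^{3+\epsilon}\to\infty$, which excludes $h\asymp n^{-1/3}$. For all trees, Nagler and Czado (2016) obtained nonparametric rates for density estimators.

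The three oracle results just mentioned place the estimated margins in a Donsker class. This is not available for local ranks, which are step functions computed over windows that are themselves estimated. We use instead that the estimate of $U_{a|D}$ never involves the observations of $X_b$, so that one can condition on it. Conditioning of this kind appears in conditional independence testing (Shah and Peters, 2020; Petersen and Hansen, 2021). Here it is combined with the cancellation and works for dependent pairs too. The other ingredients are an error bound in the arcsine metric that passes from one tree to the next, and a bound on the number of tied local ranks.

Section 2 defines the estimators and states the results. Section 3 verifies the assumptions for the usual copula families. The proofs are in the Appendices.

## 2. Main results

We observe independent copies $\mathbf X_1,\dots,\mathbf X_n$ of $\mathbf X$, and the regular vine is given. Only one combinatorial property of regular vines is needed. If $(a,b\,|\,D)$ is an edge and $D\ne\emptyset$, then $(a,b'\,|\,D\setminus b')$ is an edge for some $b'\in D$, and likewise with $b$ in place of $a$.

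Write $C_e^{(1)},C_e^{(2)}$ for the partial derivatives of $C_e$. We call $H(u|z)=C_e^{(2)}(u,z)$ and $H(u|z)=C_e^{(1)}(z,u)$ the two *conditional distribution functions* of $C_e$. With the first of these, a simplified vine satisfies
$$U_{a|D\cup b}=H(U_{a|D}\mid U_{b|D}),\tag{1}$$
and the second gives $U_{b|D\cup a}$ in the same way.

The *normalized rank* of $x_t$ among $x_1,\dots,x_n$ is $\#\{s:x_s\le x_t\}/(n+1)$. Let $\widehat U_{a|\emptyset,t}$ be the normalized rank of $X_{at}$. For an edge $(a,b\,|\,D)$ and a bandwidth $h$, define the windows
$$N_t=\{s:\ |\widehat U_{b|D,s}-\widehat U_{b|D,t}|\le h\}\tag{2}$$
and the local ranks
$$\widetilde U_{a|D\cup b,t}=\frac{\#\{s\in N_t:\ \widehat U_{a|D,s}\le \widehat U_{a|D,t}\}}{|N_t|}.\tag{3}$$
Let $\widehat U_{a|D\cup b,t}$ be the normalized rank of $\widetilde U_{a|D\cup b,t}$, and proceed in the same way with $a$ and $b$ interchanged. The empirical pair-copula of Hobæk Haff and Segers is
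$$\widehat C_e(u,v)=\frac1n\sum_{t=1}^n\mathbb 1\{\widehat U_{a|D,t}\le u,\ \widehat U_{b|D,t}\le v\}.\tag{4}$$

The oracle estimator $C_e^{(or)}$ is defined by (4) with the normalized ranks of the true $U_{a|D,t}$ and $U_{b|D,t}$. Let $G_e$ be the empirical distribution function of the pairs $(U_{a|D,t},U_{b|D,t})$ themselves, and put $\mathbb G_e=\sqrt n(G_e-C_e)$. The conjectured expansion is
$$\sqrt n\,(\widehat C_e-C_e)(u,v)=\mathbb G_e(u,v)-C_e^{(1)}(u,v)\,\mathbb G_e(u,1)-C_e^{(2)}(u,v)\,\mathbb G_e(1,v)+o_P(1).\tag{5}$$

Throughout, $\|\cdot\|$ is the supremum norm on $[0,1]^2$, and
$$\sigma(u)=\sqrt{u(1-u)},\qquad \psi(u)=2\arcsin\sqrt u,\qquad \delta_n=h^2+\frac1{nh}.$$

#### Regularity assumptions

**(S)** $\mathbf X$ has a density and the vine is simplified.

**(B)** Each pair-copula has a continuously differentiable density $c$ on $(0,1)^2$. For a constant $K$, we have $1/K\le c\le K$, and both partial derivatives of $c$ are bounded by $K$ in absolute value.

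**(H)** Both conditional distribution functions $H=H(u|z)$ of each pair-copula are continuously differentiable on $(0,1)^2$. For a constant $K$,
$$0<\partial_uH\le K\,\frac{\sigma(H)}{\sigma(u)\sigma(z)},\qquad |\partial_zH|\le K\,\frac{\sigma(H)}{\sigma^2(z)}.$$

*Remark 1.* Assumption (B) implies (H); see Lemma 1. Without the factor $\sigma(H)$, the upper bounds in (H) are the second-derivative condition of Omelka, Gijbels and Veraverbeke (2009), which Portier and Segers (2018) also use. The extra factor lets an error bound in one tree be reused in the next.

*Remark 2.* Under (H), each $C_e^{(j)}$ is continuous wherever its $j$th argument lies in $(0,1)$. Proposition 3.1 of Segers (2012) states that under this condition the ordinary empirical copula satisfies (5) uniformly on $[0,1]^2$. Hence (5) holds uniformly as soon as $\|\widehat C_e-C_e^{(or)}\|=o_P(n^{-1/2})$.

### 2.1. Bounded pair-copula densities

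**Theorem 1.** *Assume (S) and (B), and let $h\asymp n^{-\alpha}$ with $1/4<\alpha<1/2$. Then for every edge $e$ and every $\epsilon>0$,*
$$\|\widehat C_e-C_e^{(or)}\|=O_P(n^{\epsilon}\delta_n).$$
*In particular, (5) holds uniformly on $[0,1]^2$ in every tree.*

It follows that the processes $\sqrt n(\widehat C_e-C_e)$ converge jointly to the Gaussian limits of their oracle counterparts. Theorem 2(ii) shows that $\alpha<1/2$ is necessary. We do not claim that $\alpha>1/4$ is necessary.

### 2.2. Failure for Gaussian and Clayton pair-copulas

Take $d=3$ with edges $(1,2)$, $(3,2)$ and $e=(1,3\,|\,2)$. Let $C_e(u,v)=uv$, and let $C_{12}=C_{32}$ be one of the following:

- the Clayton copula with parameter $\theta>0$, in which case put $\gamma_n=1$;
- the Gaussian copula with correlation $\theta\in(0,1)$, in which case put $\gamma_n=(\log n)^{-1/2}$.

**Theorem 2.** *In either model, let $h\asymp n^{-\alpha}$.*

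*(i) If $0<\alpha<1/2$, then for every $u\in(0,1)$ there is $c>0$ such that, with probability tending to one,*
$$\widehat C_e(u,u)-\widehat C_e(u,1)\,\widehat C_e(1,u)\ \ge\ c\,h\gamma_n^2.$$
*This remains true if ties among the local ranks are broken.*

*(ii) If $1/2\le\alpha<1$, then $\|\widehat C_e-C_e^{(or)}\|\ge c/(nh)$ for some $c>0$ and all large $n$. This holds for every trivariate distribution with a density.*

Under (5), the left-hand side in (i) would be $O_P(n^{-1/2})$, whereas $\sqrt n\,h\gamma_n^2\to\infty$. So in these models no choice of $\alpha\in(0,1)$ makes (5) hold uniformly. For the Gaussian model and $\alpha=1/3$, the lower bound grows only like $n^{1/6}/\log n$ on the $\sqrt n$-scale, which may explain why simulations did not reveal it.

### 2.3. Windows on the arcsine scale

Let $\widehat C_e^{\,\psi}$ be defined by (3) and (4) with two changes. The windows (2) are replaced by
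$$N_t=\{s:\ |\psi(\widehat U_{b|D,s})-\psi(\widehat U_{b|D,t})|\le h\},\tag{6}$$
and ties are broken by the index $t$ whenever normalized ranks are formed.

**Theorem 3.** *Assume (S) and (H), and let $n\ge3$ and $1/n\le h\le1$. For all $\ell\ge1$ and $\kappa>0$ there is a constant $M$, depending only on $K$, $\ell$ and $\kappa$, such that for every edge with $|D|=\ell$,*
$$\mathsf P\Big(\|\widehat C_e^{\,\psi}-C_e^{(or)}\|>M\,\delta_n(\log n)^{\ell}\Big)\le Mn^{-\kappa}.$$
*In particular, if $h\asymp n^{-\alpha}$ with $1/4<\alpha<1/2$, then $\widehat C_e^{\,\psi}$ satisfies (5) uniformly on $[0,1]^2$ in every tree.*

For $h\asymp n^{-1/3}$, the bound is of order $n^{-2/3}(\log n)^\ell$. The constant does not depend on $d$. A union bound therefore gives the same rate simultaneously for all edges in a fixed number of trees, even when $d$ grows like a power of $n$.

### 2.4. Dependence measures and testing

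Let $h\asymp n^{-\alpha}$ with $1/4<\alpha<1/2$. Under Theorem 1 or 3, any statistic that is a Lipschitz function of the estimated copula in $\|\cdot\|$ differs from its oracle version by $o_P(n^{-1/2})$. An example is the conditional Spearman correlation $12\iint\widehat C_e-3$.

Another example is the statistic $\sqrt n\,\sup_{u,v}|\widehat C_e(u,v)-uv|$, which can be used to decide whether an edge may be pruned. Under conditional independence it has the same distribution-free limit as for directly observed independent pairs. In the models of Theorem 2, by contrast, this test based on $\widehat C_e$ rejects a true hypothesis with probability tending to one, whereas the test based on $\widehat C_e^{\,\psi}$ retains the classical null limit.

## 3. Examples

Assumption (B) holds for every copula with a positive, continuously differentiable density on the closed unit square, for instance the Frank and Plackett copulas. Assumption (H) is preserved by reflections of the coordinates, so rotated copulas need no separate treatment. Below, $\lesssim$ and $\asymp$ hide constants that depend on the copula parameters.

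**Gaussian copula.** Put $x=\Phi^{-1}(u)$, $w=\Phi^{-1}(z)$ and $y=(x-\theta w)/\sqrt{1-\theta^2}$, so that $H=\Phi(y)$. Recall that $\phi(x)\asymp(1+|x|)\,\sigma^2(\Phi(x))$. The density satisfies $c\asymp\phi(y)/\phi(x)$ and, by exchangeability, $c\lesssim1/\phi(w)$. Since $1+|y|\lesssim(1+|x|)(1+|w|)$,
$$c^2\lesssim\frac{\phi(y)}{\phi(x)\phi(w)}\lesssim\frac{\sigma^2(H)}{\sigma^2(u)\sigma^2(z)},\qquad |\partial_zH|\lesssim\frac{\phi(y)}{\phi(w)}\lesssim\frac{\sigma(H)}{\sigma^2(z)}.$$
Thus (H) holds.

For the next three families we check that
$$\sigma^2(u)\,\partial_uH+\sigma^2(z)\,|\partial_zH|\lesssim\sigma^2(H).\tag{7}$$
For an exchangeable copula, (7) also gives $c\lesssim1/\sigma^2(z)$. Multiplying the two bounds on $c=\partial_uH$ yields (H).

**Student copula.** Let $T_\nu$ and $t_\nu$ be the Student distribution function and density, and put $x=T_\nu^{-1}(u)$, $w=T_\nu^{-1}(z)$. Then $H=T_{\nu+1}(y)$, where
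$$y=(x-\theta w)\{(1-\theta^2)(\nu+w^2)/(\nu+1)\}^{-1/2}.$$
We have $(1+|x|)\,\partial_xy+(1+|w|)\,|\partial_wy|\lesssim1+|y|$. Together with $t_\nu(x)\asymp\sigma^2(T_\nu(x))/(1+|x|)$, this gives (7).

**Clayton copula** ($\theta>0$). Here $H=(1+q)^{-1-1/\theta}$ with $q=z^\theta(u^{-\theta}-1)$. Now (7) follows from
$$\Big|\frac{dH}{d\log q}\Big|\le\Big(1+\frac1\theta\Big)\sigma^2(H),\qquad|\partial_u\log q|=\frac{\theta}{u(1-u^\theta)},\qquad\partial_z\log q=\frac\theta z.$$

**Gumbel copula** ($\theta\ge1$). Put $x=-\log u$, $w=-\log z$, $r=(x^\theta+w^\theta)^{1/\theta}$ and $q=w/r$. Then $H=e^{-L}$ with $L=r(1-q)+(\theta-1)\log(1/q)$, and
$$x\,\partial_xL=(r+\theta-1)(1-q^\theta),\qquad-\partial_wL=1-q^{\theta-1}+(\theta-1)(1-q^\theta)/w.$$
Using $1-q^\theta=(x/r)^\theta\le x/r$ and $1-q^\theta\le\theta(1-q)\le\theta\log(1/q)$, we find that both $\min(x,1)\,\partial_xL$ and $\min(w,1)\,|\partial_wL|$ are at most $(1+\theta)\min(L,1)$. Since $1-u\le\min(x,1)$, $1-z\le\min(w,1)$ and $1-H\ge\min(L,1)/2$, this is (7).

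## Appendix A – Proof of Theorems 1 and 3

We treat both estimators at once and write $\widehat C_e$ for either. Assumption (B) is in force for the windows (2), and (H) for the windows (6).

Put $\Delta(u,v)=|\psi(u)-\psi(v)|$. The letter $M$ denotes constants that depend only on $K,\ell,\kappa$ and may change from line to line. "With high probability" (w.h.p.) means with probability at least $1-Mn^{-\kappa}$. As $\kappa$ is arbitrary, polynomially many such events may be intersected. We shall use $\delta_n\ge n^{-2/3}$ and the Chernoff bound: a sum $S$ of independent $[0,1]$-valued variables satisfies
$$\mathsf P(S>2\,\mathsf ES+L)\le e^{-L}.\tag{A1}$$

Let $\mathcal X_D$ be the $\sigma$-field generated by all observations of the variables in $D$. By induction in (2), (3) and (6), every $\widehat U_{a|D,t}$ is $\mathcal X_{D\cup a}$-measurable. The $U_{a|D,t}$, $t\le n$, are independent, uniform and independent of $\mathcal X_D$. Together with $\mathcal X_D$, they generate $\mathcal X_{D\cup a}$ up to null sets.

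### A1: Reduction to three bounds

The first bound concerns the individual errors. For $|D|=\ell\ge0$ there are $\mathcal X_D$-measurable $\rho_t\in[0,\pi]$ such that w.h.p.
$$\Delta(\widehat U_{a|D,t},U_{a|D,t})\le\rho_t\ \text{ for all }t,\qquad\frac1n\sum_t\rho_t^2\le M\delta_n(\log n)^\ell.\tag{A2}$$

The second is the cancellation. For an edge with $\ell\ge1$ and each $(u,v)\in(0,1)^2$, w.h.p.
$$\Big|(\widehat C_e-G_e)(u,v)-C_e^{(1)}(u,v)(\widehat C_e-G_e)(u,1)-C_e^{(2)}(u,v)(\widehat C_e-G_e)(1,v)\Big|\le M\delta_n(\log n)^\ell,\tag{A3}$$
and the same holds with $C_e^{(or)}$ in place of $\widehat C_e$.

The third is needed only for Theorem 1. Let $T_{a|D}$ be the largest number of equal values among the $\widehat U_{a|D,t}$. Then for all $\epsilon,\kappa>0$,
$$\mathsf P(T_{a|D}>n^\epsilon/h)=O(n^{-\kappa}).\tag{A4}$$

These bounds imply the theorems. For $\ell=0$ we have $\widehat C_e=C_e^{(or)}$. For $\ell\ge1$, both are step functions determined by their values on the grid $\{1/(n+1),\dots,n/(n+1)\}^2$. Subtracting the two versions of (A3) on this grid gives, w.h.p.,
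$$\|\widehat C_e-C_e^{(or)}\|\le M\delta_n(\log n)^\ell+\sup_u|(\widehat C_e-C_e^{(or)})(u,1)|+\sup_v|(\widehat C_e-C_e^{(or)})(1,v)|.$$
If ties are broken, the last two terms vanish, which proves Theorem 3. Otherwise their sum is at most $(T_{a|D}+T_{b|D})/n$, and (A4) proves Theorem 1.

### A2: Showing (A2)

For $\ell=0$, apply Lemma 2 with a single window ($y_t=0$ and bandwidth 1) and $r_t=0$. The same argument gives (A2) for the normalized ranks of the true $U_{a|D,t}$, for any $D$.

Now let $D=D'\cup b$, where $(a,b\,|\,D')$ is an edge. Abbreviate
$$U_t=U_{a|D',t},\qquad Z_t=U_{b|D',t},\qquad V_t=U_{a|D,t}=H(U_t|Z_t).$$
Let $\rho'_t$ and $\rho''_t$ be the $\mathcal X_{D'}$-measurable bounds that the induction hypothesis provides for $\widehat U_t$ and $\widehat Z_t$. With $K_1$ from Lemma 1, put
$$\lambda_t=2K_1(\rho'_t+\rho''_t+h),\qquad r_t=\min\{\pi,\lambda_t/\sigma(Z_t)\}.$$
On the event that these bounds hold, we claim that
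$$\Delta\big(H(\widehat U_s|\widehat Z_t),V_s\big)\le r_s\qquad\text{for all }t\text{ and }s\in N_t.\tag{A5}$$
If $\rho''_s>\sigma(Z_s)$, then $r_s=\pi$ and there is nothing to prove. Otherwise $\sigma(\widehat Z_s)\ge\sigma(Z_s)/2$, and Lemma 1 gives
$$\Delta\big(H(\widehat U_s|\widehat Z_s),V_s\big)\le\frac{K_1(\rho'_s+\rho''_s)}{\sigma(Z_s)},\qquad\Delta\big(H(\widehat U_s|\widehat Z_t),H(\widehat U_s|\widehat Z_s)\big)\le\frac{K_1h}{\sigma(\widehat Z_s)}.$$
The second inequality uses part (ii) of the lemma for the windows (6), and part (iii) for the windows (2). Adding the two proves (A5).

Given $\mathcal X_{D'}$, the $Z_t$ are independent and uniform. Splitting the integral at $n^{-2}$ and $1-n^{-2}$, and using $\lambda_t\ge1/n$, we get
$$\mathsf E(r_t^2\mid\mathcal X_{D'})\le2\pi^2n^{-2}+4\lambda_t^2\log n\le M\lambda_t^2\log n.$$
By (A1) and the induction hypothesis, $n^{-1}\sum_tr_t^2\le M\delta_n(\log n)^\ell$ w.h.p.

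The windows and the $r_t$ are $\mathcal X_D$-measurable. Since $H(\cdot|\widehat Z_t)$ is strictly increasing, (3) is the local rank of $Y_t$ among the numbers $Y_s=H(\widehat U_s|\widehat Z_t)$, $s\in N_t$. Lemma 2 with $\mathcal G=\mathcal X_D$, together with (A5), therefore gives (A2) for $\widetilde U_{a|D,t}$. A second application of Lemma 2, with a single window and with these bounds as the $r_t$, gives (A2) for $\widehat U_{a|D,t}$.

### A3: Showing (A3)

Write $(V_t,W_t)=(U_{a|D,t},U_{b|D,t})$ and $C=C_e$. Let $\rho_t$ be the larger of the two bounds in (A2). Put
$$A_t=\mathbb 1\{\widehat V_t\le u\}-\mathbb 1\{V_t\le u\},\qquad B_t=\mathbb 1\{\widehat W_t\le v\}-\mathbb 1\{W_t\le v\}.$$
Then $n$ times the expression inside the absolute value in (A3) equals
$$\sum_tA_t\big[\mathbb 1\{W_t\le v\}-C^{(1)}(u,v)\big]+\sum_tB_t\big[\mathbb 1\{V_t\le u\}-C^{(2)}(u,v)\big]+\sum_tA_tB_t.\tag{A6}$$
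On the event in (A2),
$$|A_t|\le I_t:=\mathbb 1\{\Delta(V_t,u)\le\rho_t\},\qquad|B_t|\le J_t:=\mathbb 1\{\Delta(W_t,v)\le\rho_t\}.$$
Given $\mathcal X_{D\cup a}$, the $A_t$ are constants, while the $W_t$ are independent with distribution functions $C^{(1)}(V_t,\cdot)$.

Let $g_t=\min\{1,2K_1\rho_t/\sigma(u)\}$. If $I_t=1$ and $\Delta(v',v)\le\rho_t$, Lemma 1 gives $|C^{(1)}(V_t,v')-C^{(1)}(u,v)|\le K_1\rho_t/\sigma(u)$. Thus on $\{I_t=1\}$,
$$|C^{(1)}(V_t,v)-C^{(1)}(u,v)|\le g_t,\qquad\mathsf E(J_t\mid\mathcal X_{D\cup a})\le g_t.$$
Lemma 1(i) also gives $\mathsf E(I_t\mid\mathcal X_D)\le2\sigma(u)\rho_t+\rho_t^2/2$. Hence
$$\mathsf E(I_tJ_t\mid\mathcal X_D)\le\mathsf E(I_tg_t\mid\mathcal X_D)\le(4K_1+\tfrac12)\rho_t^2.$$
Put $\beta_n=\delta_n(\log n)^\ell$. Applying (A1) conditionally on $\mathcal X_D$, and using (A2), we obtain w.h.p.
$$\sum_tI_tJ_t+\sum_tI_tg_t\le Mn\beta_n,\qquad\sum_tI_t\le Mn\beta_n^{1/2}.$$
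This bounds the third sum in (A6). It also allows us to replace $C^{(1)}(u,v)$ by $C^{(1)}(V_t,v)$ in the first sum, at a cost of $Mn\beta_n$.

For the resulting sum, Hoeffding's inequality given $\mathcal X_{D\cup a}$ yields, w.h.p.,
$$\Big|\sum_tA_t\big[\mathbb 1\{W_t\le v\}-C^{(1)}(V_t,v)\big]\Big|\le M\Big(\log n\sum_t|A_t|\Big)^{1/2}\le M(n\log n)^{1/2}\beta_n^{1/4}\le Mn\beta_n.$$
The last step uses $\delta_n^{3/4}\ge n^{-1/2}$ and $\ell\ge1$. The second sum in (A6) is treated symmetrically.

We have used only (A2) and the measurability of $\widehat V_t$ and $\widehat W_t$, so the argument applies to $C_e^{(or)}$ as well.

### A4: Showing (A4)

In this section constants may also depend on $\epsilon$ and on the bandwidth sequence. We use induction on $|D|$. There are no ties when $D=\emptyset$.

Let $D=\{b_1,\dots,b_\ell\}$, ordered so that each $(a,b_j\,|\,b_1,\dots,b_{j-1})$ is an edge. Let $N_t^j$ be the windows used at step $j$, and put $m=nh$. The windows are $\mathcal X_D$-measurable. By the induction hypothesis and $\alpha<1/2$, the ranks that define them have ties of size $o(m)$. So outside an event in $\mathcal X_D$ of probability $O(n^{-\kappa})$,
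$$m/2\le|N_t^j|\le3m\qquad\text{for all }t,j.$$
From now on we condition on $\mathcal X_D$ and assume these inequalities. By (1) and (B), the variables $x_t=U_{a|\emptyset,t}$ are then independent, with densities between $K^{-\ell}$ and $K^{\ell}$.

For a configuration $\mathbf x\in(0,1)^n$ and $y\in[0,1]$, define recursively
$$\Psi_t^0(y)=y,\qquad\xi_t^j=\Psi_t^j(x_t),\qquad\Psi_t^j(y)=\frac{\#\{s\in N_t^j:\ \xi_s^{j-1}\le\Psi_t^{j-1}(y)\}}{|N_t^j|}.$$
Each $\Psi_t^j=\Psi_t^j(\,\cdot\,;\mathbf x)$ is nondecreasing and fixes 0 and 1. Ranking preserves both order and ties, so $\xi_t^\ell=\widetilde U_{a|D,t}$.

Let $\mathcal N$ consist of all the windows and the set $\{1,\dots,n\}$. Say that $R_j(\lambda)$ holds if, for every $N\in\mathcal N$:

- (a) each closed interval of length $1/m$ contains $\xi_s^j$ for at most $\lambda|N|/m$ indices $s\in N$;
- (b) each closed subinterval of $[0,1]$ of length $\lambda/m$ contains $\xi_s^j$ for at least one $s\in N$.

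We prove by induction on $j=0,\dots,\ell$ that, for all $\epsilon,\kappa>0$, the property $R_j(n^\epsilon)$ fails with probability $O(n^{-\kappa})$. Part (a) for $j=\ell$ and $N=\{1,\dots,n\}$ then gives (A4).

Put $\lambda=n^{\epsilon/(4\ell)}$, and call $\mathbf x$ *regular* if $R_i(\lambda)$ holds for all $i<j$. By the induction hypothesis, irregular configurations have probability $O(n^{-\kappa})$. Fix an integer $k$ and put $\Lambda=\{(2k+12)\lambda\}^j=O(n^{\epsilon/4})$.

*Two properties of regular configurations.* Let $\mathbf x$ be regular. First, if $\mathbf x'$ differs from $\mathbf x$ in at most $k$ coordinates, then
$$\sup_{t,y}|\Psi_t^j(y;\mathbf x')-\Psi_t^j(y;\mathbf x)|\le\Lambda/m.\tag{A7}$$
Indeed, let $e_i$ be this supremum at step $i$, so that $e_0=0$. An unchanged coordinate $s$ can be counted differently at step $i$ only if $|\xi_s^{i-1}(\mathbf x)-\Psi_t^{i-1}(y;\mathbf x)|\le2e_{i-1}$. By (a), $e_i\le2k/m+\lambda(4e_{i-1}+1/m)$, and (A7) follows.

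Second, $\Psi_t^j$ is a composition of $j$ empirical distribution functions $F$. By (a) and (b), each of them satisfies, for $0\le y\le y'\le1$,
$$F(y')-F(y)\le\lambda\,(y'-y+1/m),\qquad y'-y\le6\lambda\,\{F(y')-F(y)+1/m\}.$$
Hence $\Psi_t^j$ satisfies both inequalities with the constant $(12\lambda)^j\le\Lambda$. As it fixes 0 and 1, every interval $I\subset[0,1]$ obeys
$$|I|/\Lambda-1/m\ \le\ \operatorname{Leb}\{y:\Psi_t^j(y;\mathbf x)\in I\}\ \le\ \Lambda(|I|+1/m).\tag{A8}$$

*Part (a).* Fix $N\in\mathcal N$, an interval $I$ of length $1/m$, and a set $S\subset N$ with $|S|=k$. Fix also the coordinates outside $S$, and suppose that they have a regular completion $\mathbf x^0$. By (A7), for any completion and any $s\in S$, the event $\xi_s^j\in I$ forces $\Psi_s^j(x_s;\mathbf x^0)$ to lie within $\Lambda/m$ of $I$. By (A8) and independence,
$$\mathsf P(\mathbf x\text{ is regular and }\xi_s^j\in I\text{ for all }s\in S)\le p_+^k,\qquad p_+=4K^\ell\Lambda^2/m.$$
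Let $Q=\#\{s\in N:\xi_s^j\in I\}$. Summing over $S$ gives $\mathsf E\big[\binom Qk\mathbb 1\{\mathbf x\text{ regular}\}\big]\le(|N|p_+)^k/k!$. With $q=n^\epsilon|N|/(2m)$ and $n$ large, Markov's inequality yields
$$\mathsf P(\mathbf x\text{ is regular and }Q\ge q)\le(2|N|p_+/q)^k=O(n^{-k\epsilon/2}).$$

*Part (b).* Fix $N\in\mathcal N$ and a closed interval $I\subset[0,1]$ of length $w=n^\epsilon/(2m)$. Let $I'$ and $I''$ be the concentric intervals of lengths $2w/3$ and $w/3$. For large $n$ we have $\Lambda/m<w/6$. Let $E$ be the event that $\mathbf x$ is regular and no $\xi_s^j$, $s\in N$, lies in $I$.

For $S\subset N$ with $|S|=k$, obtain $\mathbf x^S$ from $\mathbf x$ by replacing the coordinates in $S$ with independent copies $x_s^*$. Given $\mathbf x\in E$, (A8) shows that $\Psi_s^j(x_s^*;\mathbf x)\in I''$ for all $s\in S$ with probability at least $p_-^k$, where
$$p_-=K^{-\ell}\{w/(3\Lambda)-1/m\}.$$
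When this happens, (A7) implies that $\{s\in N:\xi_s^j(\mathbf x^S)\in I'\}$ is exactly $S$. Since $\mathbf x^S$ has the same law as $\mathbf x$,
$$\binom{|N|}k\,p_-^k\,\mathsf P(E)\le\sum_S\mathsf P\big(\{s\in N:\xi_s^j\in I'\}=S\big)\le1.$$
Therefore $\mathsf P(E)\le\{k/(|N|p_-)\}^k=O(n^{-k\epsilon/2})$.

Every interval in (a) is covered by two cells of the grid with mesh $1/m$. Every interval in (b) contains a cell of the grid with mesh $w$. A union bound over $O(n^2)$ pairs of sets and cells, with $k$ large, completes the induction. ∎

## Appendix B – Proof of Theorem 2

### B1: Proof of part (ii)

Put $k=\lfloor(n+1)h\rfloor$. For $n-2k$ indices $t$, the window has exactly $2k+1$ elements, so that $\widetilde U_{1|2,t}$ takes one of $2k+1$ values. Some value is therefore shared by $T\ge(n-2k)/(2k+1)$ indices. If their common rank is $R$, then at $u=(R-1)/(n+1)$ we have
$$C_e^{(or)}(u,1)-\widehat C_e(u,1)=(T-1)/n\ge c/(nh).$$

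### B2: Proof of part (i)

Let $Z_t=U_{2|\emptyset,t}$, and let $\mathcal Z$ be the $\sigma$-field they generate. Increasing transformations of $X_1$ and $X_3$ do not change the estimator. After such transformations the model reads
$$Y_t=\mu(Z_t)+\varepsilon_t,\qquad Y'_t=\mu(Z_t)+\varepsilon'_t,$$
where all the errors are independent of each other and of $\mathcal Z$, with distribution function $G$. Specifically:

- in the Clayton case, $\mu(z)=\theta\log z$ and $G(y)=(1+e^{-y})^{-1-1/\theta}$;
- in the Gaussian case, $\mu(z)=\theta(1-\theta^2)^{-1/2}\Phi^{-1}(z)$ and $G=\Phi$.

In both cases the density $g=G'$ is positive, continuous and bounded, and
$$0<\mu'(z)\le\frac M{\sigma^2(z)},\qquad\mu'(z)\le\frac{M\gamma_n}z\ \ (z\le h),\qquad\mu(h/2)-\mu(h/4)\ge c\gamma_n.\tag{B1}$$
Here and below, $c$ and $M$ are positive constants that may depend on $\theta$, $u$ and the bandwidth sequence. Inequalities between random quantities hold with probability tending to one.

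Each window consists of consecutive order statistics of the $Z_s$, and $nh/2\le|N_t|\le3nh$. Also $\max_t|\widehat Z_t-Z_t|=o_P(h)$, because $\alpha<1/2$. Define
$$F_t(y)=\frac1{|N_t|}\sum_{s\in N_t}G(y-\mu(Z_s)),\qquad V_t^*=F_t(Y_t),\qquad W_t^*=F_t(Y'_t).$$
Put $p_t=\mathsf P(V_t^*\le u\mid\mathcal Z)$, and let $\bar p$ be the average of the $p_t$. Write $\widehat V_t=\widehat U_{1|2,t}$ and $\widehat W_t=\widehat U_{3|2,t}$.

*Step 1: approximation of the ranks.* We show that
$$\max_t|\widehat V_t-V_t^*|\le\epsilon_n:=\{h+(nh)^{-1/2}\}(\log n)^2,\qquad\bar p=u+O_P(h\log n).\tag{B2}$$
Hoeffding's inequality, given $\mathcal Z$ and $Y_t$, yields $\max_t|\widetilde U_{1|2,t}-V_t^*|\le M\{\log n/(nh)\}^{1/2}$. By (B1),
$$|V_t^*-G(\varepsilon_t)|\le\omega_t:=\min\{1,Mh/\sigma^2(Z_t)\},\qquad\frac1n\sum_t\omega_t=O_P(h\log n).$$
As $G(\varepsilon_t)$ is uniform, $|\mathsf P(V_t^*\le v\mid\mathcal Z)-v|\le\omega_t$ for all $v$. This gives the statement on $\bar p$.

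Hoeffding's inequality at the points $v=i/n$ then shows that the empirical distribution function of the $V_t^*$ is uniformly within $O_P(h\log n)$ of the identity. The first statement in (B2) follows, however ties are treated. The same holds for $\widehat W_t-W_t^*$.

*Step 2: a lower bound on the slope.* We show that
$$\mathsf P(|V_t^*-u|\le\epsilon_n\mid\mathcal Z)\le M\epsilon_n\qquad\text{for all }t.\tag{B3}$$
Let $\tau=\min(u,1-u)/4$. Discard the lowest and the highest $\lfloor\tau|N_t|/2\rfloor$ values $Z_s$ in $N_t$. The remaining ones lie in an interval of length at most $3h$, at distance at least $ch$ from 0 and 1. By (B1), their values $\mu(Z_s)$ lie in some interval $[\mu_t,\mu_t+M]$. Hence
$$G(y-\mu_t-M)-\tau\le F_t(y)\le G(y-\mu_t)+\tau.$$
So $|F_t(y)-u|\le\tau$ forces $|y-\mu_t|$ to be bounded by a constant, and then $F_t'(y)\ge c$. Since $g$ is bounded, (B3) follows.

*Step 3: the effect of the boundary.* We show that
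$$b_n:=\frac1n\sum_t(p_t-\bar p)^2\ge c\,h\gamma_n^2.\tag{B4}$$
Let $q=G^{-1}(u)$ and $\eta\in(0,1/4]$, and consider any $t$ with $Z_t\le\eta h$. Then
$$|N_t|\{F_t(q+\mu(Z_t))-u\}=\sum_{s\in N_t}\big\{G\big(q+\mu(Z_t)-\mu(Z_s)\big)-G(q)\big\}.$$
The terms with $Z_s\ge Z_t$ are nonpositive. At least $nh/5$ of them have $Z_s\in[h/2,3h/4]$, and by (B1) each of these is at most $-c\gamma_n$. Again by (B1), the terms with $Z_s<Z_t$ sum to at most
$$M\gamma_n\sum_{s:\,Z_s\le\eta h}\log(\eta h/Z_s)\le2M\gamma_n\,\eta nh.$$
Here we used Chebyshev's inequality; the last sum has mean $\eta nh$ and variance at most $2\eta nh$.

The constants do not depend on $\eta$. For a small fixed $\eta$ we thus obtain $F_t(q+\mu(Z_t))\le u-c\gamma_n$. As $F_t'\le\sup g$,
$$p_t=G\big(F_t^{-1}(u)-\mu(Z_t)\big)\ge u+c\gamma_n.$$
There are at least $\eta nh/2$ such indices $t$, and $\bar p=u+o_P(\gamma_n)$ by (B2). This proves (B4).

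*Step 4: conclusion.* Let $\langle\cdot,\cdot\rangle$ denote the sample covariance of two vectors in $\mathbb R^n$. Put
$$P_t=\mathbb 1\{V_t^*\le u\},\qquad Q_t=\mathbb 1\{W_t^*\le u\},\qquad A_t=\mathbb 1\{\widehat V_t\le u\}-P_t,\qquad B_t=\mathbb 1\{\widehat W_t\le u\}-Q_t.$$
The quantity in part (i) equals $\langle P+A,Q+B\rangle$. Given $\mathcal Z$, all the $P_t$ and $Q_t$ are independent, with means $p_t$. Hence $\langle P,Q\rangle=b_n+O_P(n^{-1/2})$.

By (B2), $|A_t|\le\mathbb 1\{|V_t^*-u|\le\epsilon_n\}$, and similarly for $B_t$. The vector $A$ does not involve the $\varepsilon'_t$, so $\langle A,Q\rangle=\langle A,p\rangle+O_P(n^{-1/2})$. By (B3) and Markov's inequality,
$$\langle A,p\rangle=O_P(\epsilon_nb_n^{1/2}),\qquad\langle A,B\rangle=O_P(\epsilon_n^2).$$
The term $\langle P,B\rangle$ is treated like $\langle A,Q\rangle$.

Finally, $\epsilon_n^2+n^{-1/2}=o(h\gamma_n^2)$ for $0<\alpha<1/2$. By (B4), $\langle P+A,Q+B\rangle=b_n\{1+o_P(1)\}$, and part (i) follows. ∎

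## Appendix C – Auxiliary results

**Lemma 1.** *(i) For $u,v\in[0,1]$ and $\Delta=\Delta(u,v)$,*
$$|\sigma(u)-\sigma(v)|\le\Delta/2,\qquad|u-v|\le\min\{\Delta/2,\ \sigma(u)\Delta+\Delta^2/4\}.$$
*Conversely, $|u-v|\le\sigma(u)r+r^2$ with $r\ge0$ implies $\Delta\le6r$.*

*There is a constant $K_1\ge\pi$, depending only on $K$, for which the following hold for all $u,u'\in[0,1]$ and $z,z'\in(0,1)$.*

*(ii) Under (H),*
$$\Delta\big(H(u|z),H(u'|z')\big)\le K_1\,\frac{\Delta(u,u')+\Delta(z,z')}{\sigma(z)}.$$

*(iii) Under (B), assumption (H) holds with $K^2$ in place of $K$, and $\Delta(H(u|z),H(u|z'))\le K_1|z-z'|$.*

*Proof.* (i) With $x=\psi(u)$ we have $u=(1-\cos x)/2$ and $\sigma(u)=(\sin x)/2$. The first inequalities follow from Taylor's formula.

For the converse, $|u-v|$ is the integral of the concave function $(\sin x)/2$ over an interval of length $\Delta$. It is therefore at least $\Delta/2$ times the maximum of this function on the interval. The maximum is at least $\sigma(u)$, and it is also at least the value at the midpoint, which is at least $\Delta/(2\pi)$. Hence $|u-v|\ge\sigma(u)\Delta/4+\Delta^2/(8\pi)$, which exceeds $\sigma(u)r+r^2$ when $\Delta>6r$.

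(ii) Since $\psi'=1/\sigma$, the first bound in (H) gives $\Delta(H(u|z),H(u'|z))\le K\Delta(u,u')/\sigma(z)$. If $\Delta(z,z')\le\sigma(z)$, then $\sigma\ge\sigma(z)/2$ between $z$ and $z'$. The second bound in (H) then gives
$$\Delta(H(u'|z),H(u'|z'))\le2K\Delta(z,z')/\sigma(z).$$
If $\Delta(z,z')>\sigma(z)$, use $\Delta\le\pi$.

(iii) The lower bound on $c$ gives $\sigma(H)\ge\sigma(u)/K$. Moreover, $\partial_zH=\int_0^u\partial_zc=-\int_u^1\partial_zc$, so $|\partial_zH|\le K\min(u,1-u)\le K^2\sigma(H)$. Together with $\partial_uH\le K$, this proves both statements. ∎

**Lemma 2.** *Let $V_1,\dots,V_n$ be independent, uniform and independent of a $\sigma$-field $\mathcal G$. Let $y_t,r_t\in[0,\pi]$ be $\mathcal G$-measurable, let $0<h\le1$, and put $N_t=\{s:|y_s-y_t|\le h\}$. There are $\mathcal G$-measurable $\rho_t\in[0,\pi]$ with*
$$\frac1n\sum_t\rho_t^2\le M\Big(\frac1n\sum_tr_t^2+\frac{\log n}{nh}\Big)$$
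*such that the following holds w.h.p., simultaneously for all $t$ and all numbers $Y_s\in[0,1]$, $s\in N_t$, with $\Delta(Y_s,V_s)\le r_s$. Every $\xi$ with*
$$\frac{\#\{s\in N_t:Y_s<Y_t\}}{|N_t|}\le\xi\le\frac{\#\{s\in N_t:Y_s\le Y_t\}}{|N_t|}$$
*satisfies $\Delta(\xi,V_t)\le\rho_t$.*

When there is a single window, the normalized rank of $Y_t$ is such a number $\xi$, whether or not ties are broken.

*Proof.* Put $m_t=|N_t|$, $\bar r_t^{\,2}=m_t^{-1}\sum_{s\in N_t}r_s^2$ and $L=(\kappa+2)\log n$. For $x\in\{0,\pi/n,\dots,\pi\}$ define
$$P_t^+(x)=\frac{\#\{s\in N_t:\psi(V_s)\le x+r_s\}}{m_t},\qquad P_t^-(x)=\frac{\#\{s\in N_t:\psi(V_s)<x-r_s\}}{m_t}.$$
Let $P$ be either of these, let $p=\mathsf E(P\mid\mathcal G)$, and let $u=\psi^{-1}(x)$. Lemma 1(i) gives $|p-u|\le\sigma(u)\bar r_t+\bar r_t^{\,2}$, and hence $\Delta(p,u)\le6\bar r_t$.

Given $\mathcal G$, the variable $m_tP$ is a sum of independent indicators, with variance at most $m_t\sigma^2(p)$. By Bernstein's inequality, outside an event of probability $2e^{-L}$,
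$$|P-p|\le\sigma(p)\sqrt{2L/m_t}+2L/m_t,$$
and then $\Delta(P,p)\le6\sqrt{2L/m_t}$. Thus w.h.p., for all $t$ and $x$,
$$|\psi(P_t^\pm(x))-x|\le6\bar r_t+6\sqrt{2L/m_t}.$$

If $x\le\psi(Y_t)\le x'$ are neighbouring grid points, then $P_t^-(x)\le\xi\le P_t^+(x')$. The assertion on $\xi$ therefore holds with
$$\rho_t=\min\big\{\pi,\ r_t+6\bar r_t+6\sqrt{2L/m_t}+\pi/n\big\}.$$

It remains to bound $\sum_t\rho_t^2$, for which we use a counting argument in the manner of Stone (1977). If $\mathcal I$ is an interval of length $h$, the indices $t$ with $y_t\in\mathcal I$ all lie in each other's windows. Hence $\sum_{t:\,y_t\in\mathcal I}1/m_t\le1$. This gives $\sum_t1/m_t\le1+\pi/h$ and
$$\sum_t\bar r_t^{\,2}=\sum_sr_s^2\sum_{t\in N_s}\frac1{m_t}\le2\sum_sr_s^2.\qquad∎$$
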